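\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\diag}{diag}
\title[Adjoint systems and global zero distribution]{Adjoint systems and global zero distribution for linear differential equations with exponential-sum coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of a theorem of Xing-Yu Li on linear differential
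equations with exponential-sum coefficients: outside a complete
pluripolar cone of initial values, all solutions have the same
asymptotic number of zeros in large disks, and these zeros obey an
exponential law in radius and a Gaussian law in angle. Solving the
adjoint system backwards along one straight segment gives a pointwise
asymptotic formula for the logarithm of the norm of a fundamental row.
A single integral over the plane defines the cone. The proof needs
neither conformal inverse branches nor a priori bounds for the number
of zeros, and it covers perturbed coefficients at the same time.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$. This paper concerns the zeros of the entire functions
that solve
\begin{equation}\label{eq:ode}
 f^{(n)}+\sum_{j=0}^{n-2}A_j(z)f^{(j)}=0,\qquad
 A_j(z)=\sum_{\lambda\in\Gamma_j}P_{j,\lambda}(z)e^{\lambda z}.
\end{equation}
The $P_{j,\lambda}$ are nonzero polynomials, the sets
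$\Gamma_j\subset\C$ are finite, and some $\Gamma_j$ contains a point
other than $0$. We write $n(r,1/f)$ for the number of zeros of $f$ in
$|z|\le r$. Zeros are always counted with multiplicity.

Solutions of one equation can behave very differently. The equation
$f''+(e^{2z}-\frac14)f=0$, a translate of the model used
in~\cite{Li}, is solved by $e^{-z/2\pm ie^z}$, which have no zeros, and
by $e^{-z/2}\sin e^z$, which vanishes whenever $e^z\in\pi\Z$.
Li~\cite{Li} proved that almost all solutions nevertheless share one
zero distribution. Our purpose is to reprove this by a short argument.

\subsection*{The exceptional cone and the limiting distribution}

Fix $z_0\in\C$, and let $f_{\mathbf c}$ be the solution whose
derivatives of orders $0,\ldots,n-1$ at $z_0$ form the column vector
$\mathbf c\in\C^n$. Then $f_{\mathbf c}=\mathbf F\mathbf c$ for a row
$\mathbf F=(f_1,\ldots,f_n)$ of independent solutions, the
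\emph{fundamental row}. A \emph{complete pluripolar cone} is a subset
of $\C^n$ that contains $\mathbf 0$, is stable under complex scalars,
and equals $\{\Psi=-\infty\}$ for a plurisubharmonic function
$\Psi\not\equiv-\infty$ on $\C^n$. Such a set is Lebesgue null.

Assign to the term $P_{j,\lambda}e^{\lambda z}$ the \emph{weighted
frequency} $\lambda/(n-j)$ and the \emph{weighted degree}
$\deg P_{j,\lambda}/(n-j)$. Let $a>0$ be the largest modulus of a
weighted frequency, and let $\Omega_a$ be the set of weighted
frequencies of modulus $a$. Among the terms with weighted frequency in
$\Omega_a$, let $\beta$ be the largest weighted degree (it is called
$\beta_*$ in~\cite{Li}), and let $\Omega_*\subseteq\Omega_a$ consist of
the weighted frequencies at which it occurs. For $\omega\in\Omega_a$
put
\begin{equation}\label{eq:p}
 p_\omega(\mu)=\mu^n+\sum_{j=0}^{n-2}\gamma_{\omega,j}\mu^j,\qquad
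 \gamma_{\omega,j}=\lim_{x\to+\infty}
 \frac{P_{j,(n-j)\omega}(x/\omega)}{(\omega x^\beta)^{n-j}},
\end{equation}
where $P_{j,\lambda}=0$ if $\lambda\notin\Gamma_j$, and
\[
 h_\omega(y)=\max_{p_\omega(\mu)=0}\Rea(\mu e^{iy}),\qquad
 P_\omega=\int_0^{2\pi}h_\omega(y)\dd y,\qquad
 C_\omega=\frac{P_\omega}{(2\pi)^{3/2}}.
\]
By Cauchy's formula~\cite[Chapter~I, \S19]{Levin}, $P_\omega$ is the
perimeter of the convex hull of the roots of $p_\omega$, a segment
being counted twice. If $\omega\notin\Omega_*$, then $p_\omega=\mu^n$
and $C_\omega=0$. If $\omega\in\Omega_*$, the roots have sum zero and
are not all zero, so they are not all equal and $C_\omega>0$.
Finally, let $D(r)=(ar)^{\beta+1/2}e^{ar}$.

\begin{theorem}[{Li~\cite[Theorem~1.4]{Li}}]\label{thm:main}
There is a complete pluripolar cone $\mathcal E\subset\C^n$ such that
each $\mathbf c\notin\mathcal E$ has the following properties as
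$r\to\infty$. First,
\begin{equation}\label{eq:count}
 n(r,1/f_{\mathbf c})\sim
 \Bigl(\sum_{\omega\in\Omega_*}C_\omega\Bigr)D(r).
\end{equation}
Second, let $\varepsilon>0$ be such that the sectors
$|\arg(\omega z)|<\varepsilon$, $\omega\in\Omega_*$, do not overlap.
For each $\omega\in\Omega_*$,
\begin{equation}\label{eq:law}
 \frac1{D(r)}
 \sum_{\substack{f_{\mathbf c}(\zeta)=0,\ 0<|\zeta|\le r\\
                 |\arg(\omega\zeta)|<\varepsilon}}
 \delta_{(a(r-|\zeta|),\,\sqrt{ar}\arg(\omega\zeta))}
 \ \Longrightarrow\
 C_\omega e^{-u}\frac{e^{-\tau^2/2}}{\sqrt{2\pi}}\dd u\dd\tau,
\end{equation}
in the sense that the integrals of all bounded continuous functions on
$[0,\infty)\times\R$ converge. Third, only $o(D(r))$ zeros in
$|z|\le r$ lie in none of these sectors.
\end{theorem}

We prove this in Section~\ref{subsec:proof-main}. As in~\cite{Li}, the
function defining $\mathcal E$ satisfies
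$\Psi(\lambda\mathbf c)=\Psi(\mathbf c)+\log|\lambda|$ for $\lambda\ne0$.

\subsection*{Perturbed coefficients}

The same argument yields Li's stability theorem; see
Section~\ref{subsec:proof-perturbed}.

\begin{theorem}[{Li~\cite[Theorem~1.5]{Li}}]\label{thm:perturbed}
For $0\le j\le n-2$, let $R_j$ be an entire function of exponential
type less than $(n-j)a$. Then Theorem~\ref{thm:main} holds for the
equation with coefficients $A_j+R_j$, with the same $D(r)$, $\Omega_*$
and $C_\omega$, and with a cone that may depend on the $R_j$.
\end{theorem}

\subsection*{Background and earlier work}

The survey~\cite{HITW} describes the role of exponential polynomials in
oscillation theory. The only earlier proof of Theorem~\ref{thm:main}
known to us is that of~\cite{Li}. We keep its plan: estimate
$\log\|\mathbf F\|$, average the periodic function $h_\omega$, pass to
$\log|f_{\mathbf c}|$ by means of a plurisubharmonic potential, and take
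the Laplacian. The three long parts of that proof are replaced as
follows.

To estimate $\log\|\mathbf F\|$, Li inverts a primitive of
$t^\beta e^t$ on countably many strips, transforms the equation, and
makes all bounds uniform in the strip. The rays on which two
characteristic roots compete are cut out and treated separately
\cite[Lemmas~2.3--2.5 and~4.2]{Li}. We stay in the original plane and
solve the adjoint system backwards from the point where $\mathbf F$ is
wanted. Its initial vector is then always $(1,0,\ldots,0)$, which
annihilates no eigenvector of a companion matrix. One differential
inequality gives the lower bound, and no rays are excluded
(Proposition~\ref{prop:growth}).

The potential in \cite[Lemma~4.3]{Li} is a series indexed by
directions, rectangles and a sequence of radii, between which one must
later interpolate. Ours is one integral, and it gives an error
$O(r^4)$ on every large disk (Lemma~\ref{lem:cone}).

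Finally, \cite[Lemma~4.1 and \S6.4]{Li} bound the zeros outside the
rectangles by a theorem of Yakovenko~\cite{Yakovenko} and two tail
estimates. We obtain~\eqref{eq:count} first, from a radial test
function. Once the total mass is known, no tail estimate for the zeros
is needed.

The individual tools are not new. Growth bounds involving
$|A_j|^{1/(n-j)}$, like Lemma~\ref{lem:crude}, appear in Heittokangas,
Korhonen and R\"atty\"a~\cite{HKR}. Indefinite quadratic forms are a
standard device in the theory of exponential dichotomies
\cite[Lecture~7]{Coppel}. A Jordan basis with small nilpotent part, and
a starting point at which a crude bound is negligible, are both used
in~\cite{Li}. Averages of $\log(|\mathbf F\mathbf c|/\|\mathbf F\|)$
come from the value distribution of holomorphic curves; see
Sadullaev~\cite{Sadullaev} and Molzon, Shiffman and Sibony~\cite{MSS}.
We prove what we need of these, and use no result of~\cite{Li}.
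Theorems~1.1--1.3 of that paper, on single strips and on bounds valid
for every solution, are neither needed nor reproved.

\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:growth} determines the growth of $\mathbf F$.
Section~\ref{sec:transfer} constructs the cone and states an averaging
lemma for $\log|f_{\mathbf c}|$. The proofs of
Lemmas~\ref{lem:adjoint} and~\ref{lem:average} are in
Section~\ref{sec:auxiliary}, and those of the two theorems are in
Section~\ref{sec:main}. Section~\ref{sec:further} records an extension
to other coefficients.

\section{Rescaled systems and pointwise growth}\label{sec:growth}

From now on the equation has coefficients $B_j=A_j+R_j$, with $R_j$ as
in Theorem~\ref{thm:perturbed}, and $\mathbf F$ and $f_{\mathbf c}$
refer to this equation. The choice $R_j=0$ gives~\eqref{eq:ode}.
Vectors carry the Euclidean norm and matrices the operator norm.
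The letter $C$ denotes constants that may change from line to line.

\subsection{The coefficients and a crude bound}

We use two properties of the $B_j$. Choose $b\in(0,a)$ larger than the
modulus of each weighted frequency outside $\Omega_a$, and such that
each $R_j$ has type less than $(n-j)b$. Estimating term by term, we
find $M_0\ge1$ and $d\ge0$ with
\begin{equation}\label{eq:bound}
 |B_j(z)|^{1/(n-j)}\le M(z):=M_0(1+|z|)^d
 \exp\max\Bigl\{b|z|,\ \max_{\omega\in\Omega_a}\Rea(\omega z)\Bigr\}.
\end{equation}
Note that $M\ge1$ and that $M$ increases along each ray from $0$.
Next, for $\omega\in\Omega_a$ and $t=x+iy$,
\begin{equation}\label{eq:limit}
 \frac{B_j(t/\omega)}{(\omega x^\beta e^t)^{n-j}}
 \longrightarrow\gamma_{\omega,j}
 \qquad\text{as }x\to+\infty,\ y/x\to0.
\end{equation}
Indeed, $t/x\to1$, so the term of weighted frequency $\omega$ gives the
limit~\eqref{eq:p}. Any other weighted frequency $\omega'$ has
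$\Rea(\omega'/\omega)<1$, because $|\omega'|\le|\omega|$. Its term
therefore contributes an exponentially small amount, and so does $R_j$.

The \emph{companion matrix} of $\mu^n+\sum_{j<n}\alpha_j\mu^j$ has ones
on the superdiagonal, last row $(-\alpha_0,\ldots,-\alpha_{n-1})$, and
zeros elsewhere. Each of its column eigenvectors is a multiple of
$(1,\mu,\ldots,\mu^{n-1})^{\mathsf T}$, where the eigenvalue $\mu$ runs
through the roots of the polynomial.

Let $\mathbf W$ be the invertible matrix with rows $\mathbf F^{(k)}$,
$0\le k<n$. Given a smooth path $z(\sigma)$ and a smooth nonvanishing
function $q(\sigma)$, let $\mathbf X(\sigma)$ have rows
$q(\sigma)^{-k}\mathbf F^{(k)}(z(\sigma))$, $0\le k<n$.
Differentiating each row gives
\begin{equation}\label{eq:system}
 \mathbf X'=\Bigl(z'q\,\mathbf K-\frac{q'}q\diag(0,1,\ldots,n-1)\Bigr)
 \mathbf X,
\end{equation}
where $\mathbf K$ is the companion matrix of
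$\mu^n+\sum_{j\le n-2}B_j(z)q^{j-n}\mu^j$.

\begin{lemma}\label{lem:crude}
The quantities $\log\|\mathbf W(z)^{\pm1}\|$ and
$\bigl|\log\|\mathbf F(z)\|\bigr|$ are at most $C(1+|z|)M(z)$ on $\C$.
\end{lemma}

\begin{proof}
Use~\eqref{eq:system} on the segment from $0$ to $z$, with the constant
$q=M(z)$. By~\eqref{eq:bound}, the entries of $\mathbf K$ have modulus
at most $1$, so $\|\mathbf K\|\le n$. Gronwall's inequality, applied to
$\mathbf X'=z'q\mathbf K\mathbf X$ and to
$(\mathbf X^{-1})'=-z'q\mathbf X^{-1}\mathbf K$, gives
\[
 \|\mathbf W(z)^{\pm1}\|\le q^{n-1}e^{nq|z|}\|\mathbf W(0)^{\pm1}\|.
\]
Since $\mathbf F$ is a row of $\mathbf W$, we also have
$\|\mathbf W^{-1}\|^{-1}\le\|\mathbf F\|\le\|\mathbf W\|$.
\end{proof}

\subsection{The adjoint system}

The sharp estimate rests on the following fact about systems with
almost constant coefficients, proved in
Section~\ref{subsec:proof-adjoint}.

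\begin{lemma}\label{lem:adjoint}
Let $h$ be the largest real part of an eigenvalue of a matrix
$\mathbf B\in\C^{n\times n}$. Let $\mathbf e$ be a row vector with
$\mathbf e\mathbf v\ne0$ for every column eigenvector $\mathbf v$ of
$\mathbf B$. For each $\eta>0$ there are $\delta,C>0$ with the following
property. If $S>0$ and
\[
 \mathbf w'(s)=\mathbf w(s)(\mathbf B+\mathbf E(s))\quad(0\le s\le S),
 \qquad\mathbf w(0)=\mathbf e,
\]
where $\mathbf E$ is continuous and $\|\mathbf E\|\le\delta$, then
$\bigl|\log\|\mathbf w(S)\|-hS\bigr|\le2\eta S+C$.
\end{lemma}

\begin{proposition}\label{prop:growth}
For $\omega\in\Omega_a$ and $t=x+iy$,
\[
 \log\|\mathbf F(t/\omega)\|=\bigl(h_\omega(y)+o(1)\bigr)x^\beta e^x
 \qquad\text{as }x\to+\infty,\ y/x\to0.
\]
\end{proposition}

\begin{proof}
By compactness, it suffices to let $t$ run through a sequence along
which $e^{iy}$ tends to some $e^{i\theta}$. Then
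$h_\omega(y)\to h_\omega(\theta)$. For each $t$,
apply~\eqref{eq:system} with
\[
 z(\sigma)=\frac{\sigma+iy}\omega,\qquad
 q(\sigma)=\omega\sigma^\beta e^{\sigma+iy},\qquad
 \frac x2\le\sigma\le x.
\]
Here $|y|/\sigma\le2|y|/x\to0$. So~\eqref{eq:limit} shows that
$\mathbf K$ tends to the companion matrix $\mathbf K_\omega$ of
$p_\omega$, uniformly in $\sigma$. Since $q'/q=1+\beta/\sigma$ is
bounded,
\[
 \mathbf X'=\sigma^\beta e^\sigma
 (e^{i\theta}\mathbf K_\omega+\mathbf E)\mathbf X,
 \qquad\sup_\sigma\|\mathbf E\|\to0.
\]
Regard the row $\mathbf w=\mathbf F(t/\omega)\mathbf X(\sigma)^{-1}$ as
a function of the backward time
$s=\int_\sigma^x\rho^\beta e^\rho\dd\rho$. This time ranges over an
interval $[0,S]$ with $S\sim x^\beta e^x$. As $\mathbf F(t/\omega)$ is
the first row of $\mathbf X(x)$, we have
\[
 \frac{\mathrm d\mathbf w}{\mathrm ds}
 =\mathbf w\,(e^{i\theta}\mathbf K_\omega+\mathbf E),\qquad
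 \mathbf w(0)=(1,0,\ldots,0).
\]
Every eigenvector of $\mathbf K_\omega$ has nonzero first coordinate.
Hence Lemma~\ref{lem:adjoint} applies, with $\eta$ as small as we
please, and gives
\[
 \log\|\mathbf w(S)\|=(h_\omega(\theta)+o(1))S.
\]
Finally, $\mathbf F(t/\omega)=\mathbf w(S)\mathbf X(x/2)$. At
$\sigma=x/2$ we have $a|z|=(\frac12+o(1))x$ and $\log|q|=O(x)$.
Lemma~\ref{lem:crude} therefore yields
\[
 \bigl|\log\|\mathbf F(t/\omega)\|-\log\|\mathbf w(S)\|\bigr|
 \le\max_\pm\log\|\mathbf X(x/2)^{\pm1}\|=O(e^{2x/3})=o(S).\qedhere
\]
\end{proof}

\section{The exceptional cone and averages for a fixed solution}
\label{sec:transfer}

\subsection{A potential on the space of initial values}

Let $\mathrm dA$ be area measure, and let $m$ be the probability
measure $\pi^{-1}(1+|z|^2)^{-2}\dd A$ on $\C$. Define
\[
 \Psi(\mathbf c)=\int_\C
 \log\frac{|\mathbf F(z)\mathbf c|}{\|\mathbf F(z)\|}\dd m(z),\qquad
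 \mathcal E=\{\mathbf c\in\C^n:\Psi(\mathbf c)=-\infty\}.
\]

\begin{lemma}\label{lem:cone}
The set $\mathcal E$ is a complete pluripolar cone. For
$\mathbf c\notin\mathcal E$,
\begin{equation}\label{eq:loss}
 \int_{|z|\le r}\bigl|\log|f_{\mathbf c}|-\log\|\mathbf F\|\bigr|\dd A
 =O(r^4)\qquad(r\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
The integrand defining $\Psi$ is plurisubharmonic in $\mathbf c$ and is
at most $\log\|\mathbf c\|$. Thus $\Psi$ is upper semicontinuous by
Fatou's lemma, and has the submean property on complex lines by
Tonelli's theorem. By unitary invariance, the mean of the integrand
over the sphere $\|\mathbf c\|=1$ equals the mean of $\log|c_1|$ for
every $z$. This number is finite and is also the mean of $\Psi$, so
$\Psi\not\equiv-\infty$. Since $\Psi(\mathbf 0)=-\infty$ and
$\Psi(\lambda\mathbf c)=\Psi(\mathbf c)+\log|\lambda|$, the set
$\mathcal E$ is a cone.

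In~\eqref{eq:loss} we may assume $\|\mathbf c\|=1$. Then
$\log|f_{\mathbf c}|-\log\|\mathbf F\|\le0$ on $\C$, so the left side
is at most $\pi(1+r^2)^2|\Psi(\mathbf c)|$.
\end{proof}

\subsection{Averages in polar coordinates}

Fix $\varepsilon_0\in(0,1]$ so small that the sectors
\[
 \Sigma_\omega=\{z\ne0:|\arg(\omega z)|<\varepsilon_0\},\qquad
 \omega\in\Omega_a,
\]
are disjoint and that, for each $\omega\in\Omega_a$ and all large
$|t|$,
\begin{equation}\label{eq:sector}
 \bigl|\log\|\mathbf F(t/\omega)\|\bigr|\le Cx^\beta e^x,\qquad
 t=x+iy,\quad|\arg t|<\varepsilon_0.
\end{equation}
If no such $\varepsilon_0$ and $C$ existed, there would be a sequence
contradicting Proposition~\ref{prop:growth}.

Write $R=ar$. On $\Sigma_\omega$ we use the coordinates
$u=a(r-|z|)$ and $\tau=\sqrt R\arg(\omega z)$ of
Theorem~\ref{thm:main}, so that
\begin{equation}\label{eq:polar}
 \omega z=(R-u)e^{i\tau/\sqrt R},\qquad
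 \mathrm dA=\frac{R-u}{a^2\sqrt R}\dd u\dd\tau.
\end{equation}

\begin{lemma}\label{lem:average}
Fix $\mathbf c\notin\mathcal E$, $\omega\in\Omega_a$ and a strip
$\Pi=[-L,L]\times\R$. For large $r$, define $V_r$ on $\Pi$ by
$V_r(u,\tau)=R^{-\beta}e^{-R}\log|f_{\mathbf c}(z)|$ if
$|\tau|<\varepsilon_0\sqrt R$, and by $V_r=0$ otherwise. As
$r\to\infty$, the norms $\|V_r\|_{L^1(\Pi)}$ stay bounded, and
\[
 \iint_\Pi V_r\,g\dd u\dd\tau\longrightarrow
 \frac{P_\omega}{2\pi}\iint_\Pi e^{-u-\tau^2/2}g\dd u\dd\tau
\]
for every bounded measurable function $g$ on $\Pi$.
\end{lemma}

See Section~\ref{subsec:proof-average} for the proof. The strip is
unbounded in $\tau$; this is what will allow radial test functions.

\section{Proofs of two auxiliary lemmas}\label{sec:auxiliary}

\subsection{Proof of Lemma~\ref{lem:adjoint}}\label{subsec:proof-adjoint}

\begin{proof}
Decrease $\eta$ until each eigenvalue of $\mathbf B$ has real part
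either $h$ or at most $h-4\eta$. Take a basis of Jordan chains, and
multiply the $k$th vector of each chain by $\eta^k$. The matrix
$\mathbf T$ with these columns satisfies
$\mathbf T^{-1}\mathbf B\mathbf T=\boldsymbol\Lambda+\mathbf N$, with
$\boldsymbol\Lambda$ diagonal and $\|\mathbf N\|\le\eta$.

Write $\mathbf y=\mathbf w\mathbf T=(\mathbf y_+,\mathbf y_-)$, where
$\mathbf y_+$ collects the coordinates belonging to eigenvalues of real
part $h$; the part $\mathbf y_-$ may be empty. One of the columns
belonging to $\mathbf y_+$ is an eigenvector, so
$\mathbf y_+(0)\ne\mathbf 0$. Multiply all columns belonging to
$\mathbf y_-$ by one small positive number. This leaves
$\boldsymbol\Lambda+\mathbf N$ unchanged and makes
\[
 Q=\|\mathbf y_+\|^2-\|\mathbf y_-\|^2
\]
positive at $s=0$. Both $\mathbf T$ and
$\mathbf y(0)=\mathbf e\mathbf T$ depend only on $\mathbf B$,
$\mathbf e$ and $\eta$.

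Set $\delta=\eta/(\|\mathbf T\|\|\mathbf T^{-1}\|)$. Then
$\mathbf y'=\mathbf y(\boldsymbol\Lambda+\mathbf G)$ with
$\|\mathbf G\|\le2\eta$. Consequently
$\frac12(\|\mathbf y\|^2)'\le(h+2\eta)\|\mathbf y\|^2$, and
\[
 \tfrac12Q'\ge h\|\mathbf y_+\|^2-(h-4\eta)\|\mathbf y_-\|^2
 -2\eta\|\mathbf y\|^2=(h-2\eta)Q.
\]
Integrating these two inequalities gives
\[
 Q(0)e^{2(h-2\eta)S}\le Q(S)\le\|\mathbf y(S)\|^2
 \le\|\mathbf y(0)\|^2e^{2(h+2\eta)S}.
\]
It remains to take logarithms and to use
$\mathbf w=\mathbf y\mathbf T^{-1}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:average}}\label{subsec:proof-average}

\begin{proof}
Define $U_r$ like $V_r$, with $\|\mathbf F\|$ in place of
$|f_{\mathbf c}|$. By~\eqref{eq:loss} and~\eqref{eq:polar},
$\|V_r-U_r\|_{L^1(\Pi)}=O(r^4/D(r))\to0$.

Write $\omega z=x+iy$. For fixed $(u,\tau)$, formula~\eqref{eq:polar}
gives $x=R-u-\tau^2/2+o(1)$ and $y=\sqrt R\,\tau+o(1)$. Since
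$h_\omega$ is bounded and uniformly continuous,
Proposition~\ref{prop:growth} shows that
\begin{equation}\label{eq:model}
 U_r(u,\tau)-e^{-u-\tau^2/2}h_\omega(\sqrt R\,\tau)\longrightarrow0
\end{equation}
at every point of $\Pi$. For $(u,\tau)\in\Pi$ with
$|\tau|<\varepsilon_0\sqrt R$ and large $R$, we have
\[
 R/2\le x\le R+L-\tau^2/4,
\]
because $\frac12<\cos1\le\cos\theta\le1-\theta^2/4$ for $|\theta|\le1$.
So~\eqref{eq:sector} gives $|U_r|\le Ce^{-\tau^2/4}$ on $\Pi$. By
dominated convergence, \eqref{eq:model} holds in $L^1(\Pi)$. It then
holds in $L^1(\Pi)$ for $V_r$ as well, which bounds the norms of $V_r$.

If $G\in L^1(\Pi)$ and $h$ is continuous and $2\pi$-periodic, then
\[
 \iint_\Pi G(u,\tau)h(\sqrt R\,\tau)\dd u\dd\tau\longrightarrow
 \frac1{2\pi}\int_0^{2\pi}h(y)\dd y\iint_\Pi G\dd u\dd\tau.
\]
For trigonometric polynomials $h$ this is the Riemann--Lebesgue lemma,
and the general case follows by uniform approximation. Taking
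$h=h_\omega$ and $G=e^{-u-\tau^2/2}g$ finishes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof-main}

\begin{proof}
Let $\mathcal E$ be the cone of Lemma~\ref{lem:cone}, fix
$\mathbf c\notin\mathcal E$, and write $f=f_{\mathbf c}$. We use the
classical identity \cite[\S3.7]{Ransford}
\begin{equation}\label{eq:lelong}
 \sum_{f(\zeta)=0}\varphi(\zeta)
 =\frac1{2\pi}\int_\C\log|f|\,\Delta\varphi\dd A,
 \qquad\varphi\in C_c^\infty(\C).
\end{equation}

Let $\phi(u,\tau)$ be a smooth function on $\R^2$ of one of two kinds:
either $\phi$ has compact support, or $\phi=\chi(u)$, where $\chi=0$
near $-\infty$ and $\chi=1$ near $+\infty$. In both cases its first and
second derivatives are bounded and vanish outside some strip
$\Pi=[-L,L]\times\R$. For $\omega\in\Omega_a$, put
$\phi_r(z)=\phi(u,\tau)$ on $\Sigma_\omega$. The polar form of the
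Laplacian gives
\[
 \Delta\phi_r\dd A
 =\Bigl(\phi_{uu}-\frac{\phi_u}{R-u}
   +\frac{R\,\phi_{\tau\tau}}{(R-u)^2}\Bigr)
   \frac{R-u}{\sqrt R}\dd u\dd\tau
 =\sqrt R\,\bigl(\phi_{uu}+O(R^{-1})\bigr)\dd u\dd\tau,
\]
where the error is uniform and vanishes outside $\Pi$. Recall that
$D(r)=\sqrt R\,R^\beta e^R$. Lemma~\ref{lem:average} with
$g=\phi_{uu}$, followed by two integrations by parts in $u$, yields
\begin{equation}\label{eq:test}
 \begin{aligned}
 \frac1{2\pi D(r)}\int_{\Sigma_\omega}\log|f|\,\Delta\phi_r\dd A
 &\longrightarrow\frac{P_\omega}{4\pi^2}
   \iint_{\R^2}e^{-u-\tau^2/2}\phi_{uu}\dd u\dd\tau\\
 &=C_\omega\iint_{\R^2}\phi\,
   e^{-u}\frac{e^{-\tau^2/2}}{\sqrt{2\pi}}\dd u\dd\tau.
 \end{aligned}
\end{equation}

\bigskip
We first take $\phi=\chi(u)$. For large $r$, the function
$\phi_r(z)=\chi(a(r-|z|))$ belongs to $C_c^\infty(\C)$, and its
Laplacian is uniformly bounded and supported in $|z|\le r+L/a$.
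Outside the sectors $\Sigma_\omega$, the exponent in~\eqref{eq:bound}
is at most $b'|z|$, where $b'=\max\{b,a\cos\varepsilon_0\}<a$. By
Lemma~\ref{lem:crude} and~\eqref{eq:loss}, that part of the plane
contributes $O(r^{d+3}e^{b'r}+r^4)=o(D(r))$ to the integral
in~\eqref{eq:lelong}. Sum~\eqref{eq:test} over $\Omega_a$ and recall
that $C_\omega=0$ outside $\Omega_*$. With
$C_*=\sum_{\omega\in\Omega_*}C_\omega$, we get
\[
 \frac1{D(r)}\sum_{f(\zeta)=0}\chi\bigl(a(r-|\zeta|)\bigr)
 \longrightarrow C_*\int_\R\chi(u)e^{-u}\dd u.
\]
For $\eta>0$, choose $\chi$ between the indicator functions of
$[\eta,\infty)$ and $[0,\infty)$, and then between those of
$[0,\infty)$ and $[-\eta,\infty)$. It follows that the lower and upper
limits of $n(r,1/f)/D(r)$ lie in $[e^{-\eta}C_*,e^\eta C_*]$. Letting
$\eta\to0$ proves~\eqref{eq:count}.

\bigskip
Now let $\omega\in\Omega_*$, and denote the two sides
of~\eqref{eq:law} by $\nu_{r,\omega}$ and $\nu_\omega$. Put
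$Y=(0,\infty)\times\R$ and take $\phi\in C_c^\infty(Y)$. For large $r$,
the function $\phi_r$, extended by zero outside $\Sigma_\omega$, is
smooth and is supported in the region $0<|z|<r$,
$|\arg(\omega z)|<\min\{\varepsilon,\varepsilon_0\}$.
Thus~\eqref{eq:lelong} and~\eqref{eq:test} give
\begin{equation}\label{eq:vague}
 \int\phi\dd\nu_{r,\omega}\longrightarrow\int\phi\dd\nu_\omega.
\end{equation}
The measures are positive, so their masses on each compact subset of
$Y$ stay bounded, and~\eqref{eq:vague} extends to $\phi\in C_c(Y)$ by
uniform approximation.

Given $\eta>0$, choose $\psi\in C_c(Y)$ with $0\le\psi\le1$ and
$\sum_\omega\int(1-\psi)\dd\nu_\omega<\eta$; here and below the sums run
over $\Omega_*$. Let $n_0(r)$ count the zeros in $|z|\le r$ that enter
none of the measures $\nu_{r,\omega}$. Since $\nu_\omega$ has mass
$C_\omega$, formulas~\eqref{eq:count} and~\eqref{eq:vague} show that
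\[
 \begin{aligned}
 \frac{n_0(r)}{D(r)}+\sum_\omega\int(1-\psi)\dd\nu_{r,\omega}
 &=\frac{n(r,1/f)}{D(r)}-\sum_\omega\int\psi\dd\nu_{r,\omega}\\
 &\longrightarrow\sum_\omega\int(1-\psi)\dd\nu_\omega<\eta.
 \end{aligned}
\]
All terms on the left are nonnegative, so each is eventually less than
$\eta$. If $g$ is bounded and continuous on $[0,\infty)\times\R$, then
\eqref{eq:vague} applies to $g\psi$, and therefore
\[
 \limsup_{r\to\infty}
 \Bigl|\int g\dd\nu_{r,\omega}-\int g\dd\nu_\omega\Bigr|
 \le2\eta\sup|g|.
\]
As $\eta$ is arbitrary, we obtain both $n_0(r)=o(D(r))$
and~\eqref{eq:law}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perturbed}}
\label{subsec:proof-perturbed}

\begin{proof}
Everything from Section~\ref{sec:growth} onwards was proved for the
coefficients $B_j=A_j+R_j$, while $D(r)$, $\Omega_*$ and $C_\omega$ were
defined from the $A_j$ alone.
\end{proof}

\section{A further consequence and a question}\label{sec:further}

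The coefficients entered the proof only through~\eqref{eq:bound}
and~\eqref{eq:limit}, and the sign of $\beta$ played no role.
Theorem~\ref{thm:main} therefore holds for any entire coefficients
$B_0,\ldots,B_{n-2}$ with these two properties. Here $\Omega_a$ may be
any finite subset of the circle $|\omega|=a$ and $\beta$ any real
number, provided that
$\Omega_*:=\{\omega\in\Omega_a:p_\omega\ne\mu^n\}$ is nonempty.

\begin{example}
The equation $f''+z^{-1}\sinh(2z)f=0$ satisfies~\eqref{eq:bound}
and~\eqref{eq:limit} with $\Omega_a=\{1,-1\}$, $\beta=-\frac12$ and
$p_{\pm1}(\mu)=\mu^2+\frac12$. Hence $P_{\pm1}=2\sqrt2$, and
\[
 n(r,1/f_{\mathbf c})\sim2\pi^{-3/2}e^r
\]
outside a complete pluripolar cone. Theorem~\ref{thm:perturbed}, in
which $\beta\ge0$, does not cover this equation.
\end{example}

Li asks whether the initial vectors that violate the conclusions of
Theorem~\ref{thm:main} can always be covered by countably many proper
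linear subspaces \cite[\S7.4]{Li}. Our argument does not decide this,
since Lemma~\ref{lem:cone} uses nothing about $\mathbf F$ except that it
is entire and nowhere zero.

\end{document}
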